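\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[body={13cm,21cm}]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ad}{Ad}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\A{{\mathbb A}}

\begin{document}

\title[Counting integral points without arithmetic orbits]
{Counting Integral Points in Symmetric Spaces without Arithmetic Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\it Abstract}

Wei and Xu proved that the number of integral points of bounded size in a non-compact symmetric space of a simply connected group is asymptotic to a sum of Euler products indexed by the Brauer group. We give a short proof which starts from the Howe--Moore theorem instead of the counting theorem for arithmetic orbits. It needs no partition of the integral points into genera and classes, no mass formula and no asymptotic formula for volumes.

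\bigskip
{\it MSC classification} : 11D45, 11E72, 14F22, 20G35, 22E40

\bigskip
{\it Keywords} : integral point, symmetric space, Brauer group, mixing.

\section{Introduction}\label{sec.intro}

For a variety within reach of the circle method, the number of integral points is asymptotic to a product of local densities. Homogeneous spaces need not behave in this way. Borovoi and Rudnick \cite{BR95} found the correction for homogeneous spaces of semi-simple groups and expressed it by the Kottwitz invariant. After the work of Colliot-Th\'el\`ene and Xu \cite{CTX} on the integral Brauer--Manin obstruction, Wei and Xu \cite{WX} wrote the leading term as a finite sum of Euler products twisted by Brauer classes. Our purpose is to simplify the proof of their theorem.

Let $F$ be a number field with ring of integers $o_F$ and adele ring $\A=F_\infty\times\A_f$. Let $G$ be a semi-simple simply connected $F$-group, and let $H$ be a connected reductive subgroup without non-trivial $F$-characters. Put $X=H\backslash G$ and $G_\infty=G(F_\infty)$, and denote the base point of $X$ by $P$. Let ${\bf X}$ be a separated scheme of finite type over $o_F$ with generic fiber $X$. Then
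$$W=\prod_{v<\infty}{\bf X}(o_{F_v})$$
is compact and open in $X(\A_f)$, and ${\bf X}(o_F)$ consists of the points of $X(F)$ which lie in $W$.

Fix an equivariant closed immersion of $X$ in a linear representation $F^n$ of $G$. For $u=(u_{v,i})\in F_\infty^n$ put $|u|=\max_{v\mid\infty}\max_i|u_{v,i}|_v$, with either normalization at the complex places. Set
$$X(F_\infty,T)=\{z\in X(F_\infty):|z|\le T\},\qquad N({\bf X},T)=\sharp\{x\in{\bf X}(o_F):|x|\le T\}.$$

We write $\lambda=\lambda_\infty\lambda_f$ for the Tamagawa measure of $G$, and $d_X=d_\infty d_f$, with $d_f=\prod_{v<\infty}d_v$, for that of $X$ (see Chapter II in \cite{W} and \S1 in \cite{BR95}). Normalizing constants are included in $d_\infty$. If $H$ is not semi-simple, the product is taken in order of increasing norm of $v$; one may equally insert the usual convergence factors. Identify $\Q/\Z$ with the group of complex roots of unity. A class $\xi\in\Br(X)$ then gives a locally constant function on each $X(F_v)$. The product of these functions on $X(\A)$ depends only on the image of $\xi$ in
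$$B=\Br(X)/\Br(F).$$

\begin{definition}
The local densities twisted by $\xi\in\Br(X)$ are
$$N_v({\bf X},\xi)=\int_{{\bf X}(o_{F_v})}\xi\,d_v\quad(v<\infty),\qquad N_\infty(X,T,\xi)=\int_{X(F_\infty,T)}\xi\,d_\infty .$$
We put
$$M(T)=\sum_{\xi\in B}\Big(\prod_{v<\infty}N_v({\bf X},\xi)\Big)N_\infty(X,T,\xi).$$
\end{definition}

The following is Theorem 1.5 in \cite{WX}.

\begin{thm}\label{main}
Suppose that $G$ is almost $F$-simple, that $G_\infty$ is not compact, and that $H$ is the fixed group of an involution of $G$. Then
$$N({\bf X},T)\sim M(T)\qquad\text{as }T\to\infty .$$
If ${\bf X}(o_F)$ is empty, both sides vanish identically.
\end{thm}

The fixed group of an involution of $G$ is always connected and reductive, by Theorem 8.1 in \cite{St}. Our other two standing assumptions, that $H$ has no non-trivial $F$-characters and that the immersion is equivariant, are not displayed in the statement in \cite{WX}. Both are used in its proof, the first in Theorem 4.3 there and the second in the counting theorems it quotes. We show in Section \ref{sec.exa} that neither can be omitted.

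The proof in \cite{WX} follows \S\S4--5 in \cite{BR95}, as does the recent version over function fields \cite{CL}. One divides ${\bf X}(o_F)$ into genera, each genus according to rational orbits, and each piece into orbits of an arithmetic group. These orbits are counted by the theorem of \cite{DRS}, \cite{EM} and \cite{BO}, and their weights are added by means of double cosets in the adelic stabilizers. The counting theorem itself rests on the equi-distribution of translated orbits and on precise volume estimates; in \cite{BO} the latter use the asymptotic expansion of fiber integrals.

The idea here is to smooth the count of all integral points at once on $G(F)\backslash G(\A)$ and to unfold it. The main term then appears directly, through one identity between functions on $X(\A)$ (Proposition \ref{identity}). In that identity every rational point serves as its own base point, so no comparison between inner forms is needed. The analytic part is shortened in two places. We thicken an $H$-orbit by convolution, so that its cusps need no truncation (Lemma \ref{period}). We also replace the volume estimates by a compactness argument on the asymptotic cone of $X$ (Lemma \ref{volume}). What we quote is the Howe--Moore theorem, strong approximation for $G$, the polar decomposition, and the facts (A)--(D) of Section \ref{sec.orbit}. All of these are used in the earlier proof too, either directly or through the results it quotes.

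Several ideas are borrowed. The passage from mixing to counting and Lemma \ref{wave} are due to Eskin and McMullen \cite{EM}. Adelic unfolding goes back to Weil \cite{W} and to Ono's mean value theorem \cite{Ono}; it is used with smoothing to count rational points in \cite{GO} and, together with the Brauer condition, in \cite{TTT}. The cancellation of the Tate--Shafarevich kernel against the Tamagawa number comes from \cite{BR95}. Limit measures of rescaled balls are determined explicitly in \cite{Mau} and \cite{GOS}, whereas we need only their invariance.

Section \ref{sec.orbit} treats the rational orbits and Section \ref{sec.real} the real ones. Theorem \ref{main} is proved in Section \ref{sec.count}. There we also recover in a few lines the conditional theorem of \cite{WX} for non-symmetric $H$. The examples are in Section \ref{sec.exa}.

\section{Rational orbits}\label{sec.orbit}

In this section $H$ need not be symmetric. For an $F$-group $L$ write $[L]=L(F)\backslash L(\A)$, and let $\ker^1(F,L)$ be the kernel of $H^1(F,L)\to\prod_vH^1(F_v,L)$.

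The stabilizer $H_x$ of $x\in X(F)$ is an inner form of $H$, so it has no non-trivial $F$-characters. Let $\nu_x$ be its Tamagawa measure and $\tau(H_x)=\nu_x([H_x])$. The orbit maps are smooth, and for almost all $v$ the set ${\bf X}(o_{F_v})$ is a single orbit of the integral points of $G$, by the theorems of Lang and Hensel. Hence the $G(\A)$-orbits in $X(\A)$ are open, and two adelic points lie in the same orbit if they do so at every place. On $xG(\A)=H_x(\A)\backslash G(\A)$ the measure $d_X$ is the quotient of $\lambda$ by $\nu_x$ (see \S2.4 in \cite{W}).

For a field $k\supset F$, the coboundary $\delta_x:X(k)\to H^1(k,H_x)$ identifies $X(k)/G(k)$ with the kernel of $H^1(k,H_x)\to H^1(k,G)$. We use four standard facts.

\begin{enumerate}
\item[(A)] $\ker^1(F,G)$ is trivial (Theorem 6.6 in \cite{PR}).
\item[(B)] If $L$ is connected reductive without non-trivial $F$-characters, then $\Pic(L)$ and $\ker^1(F,L)$ are finite and $\tau(L)=\sharp\Pic(L)/\sharp\ker^1(F,L)$. In particular $\tau(G)=1$ (Theorem 10.1 in \cite{San}, with \cite{K88} and (A)).
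\item[(C)] An element of $\bigoplus_vH^1(F_v,H)$ comes from $H^1(F,H)$ if and only if it is orthogonal to $\Pic(H)$ for the sum of the local pairings $H^1(F_v,H)\times\Pic(H)\to\Br(F_v)\subset\Q/\Z$ (Kottwitz; see Theorem 3.1 in \cite{CTX}).
\item[(D)] For each $x\in X(F)$ there is a homomorphism $\Pic(H_x)\to\Br(X)$ inducing an isomorphism $\Pic(H_x)\cong B$. The value at $z\in X(F_v)$ of the image of $\chi$ is the pairing of $\delta_x(z)$ with $\chi$ (Propositions 2.9 and 2.10 in \cite{CTX}).
\end{enumerate}

Let $R$ be a set of representatives of $X(F)/G(F)$.

\begin{prop}\label{identity}
Each $G(\A)$-orbit in $X(\A)$ contains finitely many points of $R$, and
$$\sum_{x\in R}\tau(H_x)\,{\bf 1}_{xG(\A)}(z)=\sum_{\xi\in B}\xi(z)\qquad\text{for all }z\in X(\A).$$
\end{prop}

\begin{proof}
By (C), (D) and the orthogonality of characters, the right side is $\sharp B$ if $(\delta_P(z_v))_v$ comes from $H^1(F,H)$, and is $0$ otherwise. A global class with these localizations has trivial image in $H^1(F,G)$ by (A), so it is $\delta_P(x)$ for some $x\in X(F)$. Thus the right side is $\sharp B$ if $zG(\A)$ contains a rational point, and both sides are $0$ if it does not. (This step is Theorem 3.3 in \cite{CTX}.)

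Suppose that $zG(\A)$ contains exactly $r\ge1$ points of $R$, and let $x$ be any one of them. By (A) again, $\delta_x$ maps these $r$ points bijectively onto $\ker^1(F,H_x)$. So $r$ is finite, and $\tau(H_x)=\sharp B/r$ by (B) and (D). The $r$ terms on the left therefore add up to $\sharp B$.
\end{proof}

Put
$$Q_T=X(F_\infty,T)\times W,\qquad V_x(T)=d_\infty\big(xG_\infty\cap X(F_\infty,T)\big).$$
Let $R_0$ be the set of $x\in R$ such that $xG(\A_f)$ meets $W$. The adelic orbits are open, $W$ is compact, and $X(F_\infty)$ has finitely many connected components. So only finitely many adelic orbits meet $X(F_\infty)\times W$, and $R_0$ is finite. Integrating Proposition \ref{identity} over $Q_T$ gives
\begin{equation}\label{mainterm}
M(T)=\sum_{x\in R_0}\tau(H_x)\,d_f\big(W\cap xG(\A_f)\big)\,V_x(T),
\end{equation}
where the coefficient of each $V_x(T)$ is positive.

For $g\in G(\A)$ define
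$$N_T(g)=\sharp\{y\in X(F):\ yg\in Q_T\}.$$
This is a function on $[G]$, and $N_T(1)=N({\bf X},T)$. For a bounded Borel function $\phi\ge0$ on $[G]$ and $x\in R$, define a bounded function on $xG(\A)$ by
$$\Phi_x(xg)=\int_{[H_x]}\phi(hg)\,d\nu_x(h).$$
Since $X(F)$ is the disjoint union of the sets $xG(F)\cong H_x(F)\backslash G(F)$ with $x\in R$, unfolding gives
\begin{equation}\label{unfold}
\int_{[G]}N_T\,\phi\,d\lambda=\sum_{x\in R}\int_{H_x(F)\backslash G(\A)}{\bf 1}_{Q_T}(xg)\phi(g)\,d\lambda(g)=\sum_{x\in R_0}\int_{Q_T\cap xG(\A)}\Phi_x\,d_X .
\end{equation}
Taking $\phi=1$ shows that $M(T)$ is exactly the mean value of $N_T$ on $[G]$.

\section{Real orbits}\label{sec.real}

Assume the hypotheses of Theorem \ref{main} and fix $x\in X(F)$. Write $x=Pg$ with $g\in G(\overline F)$ and conjugate the given involution by $g$. The result $\theta$ does not depend on the choice of $g$, so it is defined over $F$, and its fixed group is $H_x$.

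The semi-simple Lie group $G_\infty$ has finite center and is connected (Proposition 7.6 in \cite{PR}). Let $\mathfrak g$ be its Lie algebra and $\mathfrak h$ that of $H_x(F_\infty)$. The polar decomposition (Proposition 7.1.3 in \cite{Sch}) states that
\begin{equation}\label{polar}
G_\infty=H_x(F_\infty)\exp(\mathfrak a)K .
\end{equation}
Here $K$ is a compact subgroup, and $\mathfrak a$ is an abelian subalgebra on which $\theta=-1$ and which is diagonalizable over $\R$ in every finite-dimensional representation of $G_\infty$.

We include the proof of the wavefront lemma of \cite{EM}.

\begin{lem}\label{wave}
For every neighborhood $U$ of $1$ in $G_\infty$ there is a neighborhood $U'$ of $1$ such that $xU'g\subset xgU$ for all $g\in\exp(\mathfrak a)K$.
\end{lem}

\begin{proof}
Choose a Euclidean norm on $\mathfrak g$ for which the weight spaces $\mathfrak g_\alpha$ of $\mathfrak a$ are orthogonal. For $Y\in\mathfrak a$ put $\mathfrak b_Y=\sum_{\alpha(Y)\ge0}\mathfrak g_\alpha$. Since $\theta\mathfrak g_\alpha=\mathfrak g_{-\alpha}$ and $Z+\theta Z\in\mathfrak h$ for all $Z$, we have $\mathfrak g=\mathfrak h+\mathfrak b_Y$. Only finitely many subspaces $\mathfrak b_Y$ occur. So for each $\epsilon>0$ there is a neighborhood $U'$ of $1$ contained in $H_x(F_\infty)\exp\{Z\in\mathfrak b_Y:\|Z\|<\epsilon\}$ for all $Y$. For $g=e^Yk$ and such a $Z$,
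$$xe^Zg=xg\exp\big(\Ad(k^{-1})\Ad(e^{-Y})Z\big),\qquad\|\Ad(e^{-Y})Z\|<\epsilon .$$
As $K$ is compact, the exponential lies in $U$ if $\epsilon$ is small enough.
\end{proof}

\begin{lem}\label{volume}
The function $V=V_x$ satisfies
$$\lim_{T\to\infty}V(T)=\infty\qquad\text{and}\qquad\lim_{c\to1^+}\limsup_{T\to\infty}\frac{V(cT)}{V(T)}=1 .$$
\end{lem}

\begin{proof}
Since $G_\infty$ is not compact, some $G(F_v)$ with $v\mid\infty$ contains a unipotent element $\sigma\ne1$. Suppose that $xG_\infty$ has finite volume. By Poincar\'e recurrence, for almost every $z\in xG_\infty$ the polynomial sequence $z\sigma^j$ has a bounded subsequence, and so is constant. Then $\sigma$ fixes every point of the Zariski dense subset $xG(F_v)$ of $X_{F_v}$. But the kernel of the action of $G$ on $X$ is a proper normal $F$-subgroup, hence finite. This contradiction proves the first assertion.

For $u\in F_\infty^n$ and $T>0$, let $u/T$ be obtained by dividing each $v$-component by the positive real number $t$ with $|t|_v=T$. This operation commutes with $G_\infty$, and $|u/T|=|u|/T$. Let $C$ be the closed set of all limits $\lim z_j/T_j$ with $z_j\in xG_\infty$ and $T_j\to\infty$. We claim that
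\begin{equation}\label{null}
\inf_{g\in G_\infty}|ug|=0\qquad\text{for every }u\in C .
\end{equation}
Indeed, write $z_j=xe^{Y_j}k_j$ by (\ref{polar}), and assume that $k_j\to k$. Let $x=\sum x_\mu$ be the decomposition into weight vectors of $\mathfrak a$. The $\mu$-component of $uk^{-1}$ is $\lim e^{\mu(Y_j)}x_\mu/T_j$, which is zero unless $\mu(Y_j)\to+\infty$. So for one sufficiently large $j$ we have $uk^{-1}e^{-sY_j}\to0$ as $s\to+\infty$.

By (\ref{null}), the compact set $\{u\in C:|u|\le2\}$ is covered by finitely many open sets $\{u:|ug_i|<1\}$, $1\le i\le l$. By the definition of $C$, for large $T$ these sets also cover all $z/T$ with $z\in xG_\infty$ and $|z|\le2T$. Since $d_\infty$ is invariant, it follows that
\begin{equation}\label{double}
V(2T)\le l\,V(T)\qquad\text{for large }T .
\end{equation}

If the second assertion fails, there are $\eta>0$, $T_j\to\infty$ and $c_j\to1^+$ with $V(c_jT_j)\ge(1+\eta)V(T_j)$. Let $m_j$ be the image under $z\mapsto z/T_j$ of the measure $d_\infty/V(T_j)$ on $xG_\infty$. By (\ref{double}), the $m_j$ are uniformly bounded on each compact set. So a subsequence converges vaguely to a Radon measure $m$ on $F_\infty^n$, which is $G_\infty$-invariant and supported on $C$. Since $m_j\{1\le|u|\le c_j\}\ge\eta$, the sphere $\Sigma=\{|u|=1\}$ has $m(\Sigma)\ge\eta$.

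On the other hand, let $u\in C$. The real analytic functions $g\mapsto|(ug)_{v,i}|_v^2-1$ on the connected group $G_\infty$ are not identically zero, by (\ref{null}). Hence $\{g:ug\in\Sigma\}$ has Haar measure zero. By invariance and Fubini's theorem,
$$\int_{G_\infty}m(\Sigma)\,d\lambda_\infty(g)=\int_C\lambda_\infty\{g:ug\in\Sigma\}\,dm(u)=0 .$$
So $m(\Sigma)=0$, a contradiction.
\end{proof}

\section{Counting via mixing}\label{sec.count}

We continue to assume the hypotheses of Theorem \ref{main}. By the Howe--Moore theorem \cite{HM}, the matrix coefficients of a unitary representation of $G_\infty$ vanish at infinity if no non-compact simple factor fixes a non-zero vector. Write $G=R_{E/F}G'$ with $G'$ absolutely almost simple. The simple factors of $G_\infty$ are the groups $G'(E_w)$ with $w\mid\infty$. If such a factor is not compact, its product with $G(F)$ is dense in $G(\A)$ by strong approximation (Theorem 7.12 in \cite{PR}). Being normal in $G(\A)$, it then fixes only the constants in $L^2([G])$. As $\tau(G)=1$, we obtain the usual mixing property
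\begin{equation}\label{mix}
\int_{[G]}\psi(y)\phi(yg)\,d\lambda(y)\longrightarrow\int_{[G]}\psi\,d\lambda\int_{[G]}\phi\,d\lambda\qquad\text{as }g\to\infty\text{ in }G_\infty
\end{equation}
for $\psi,\phi\in L^2([G])$. When $\phi$ is bounded, it extends by density to all $\psi\in L^1([G])$.

\begin{lem}\label{period}
Let $\phi\ge0$ be a continuous function on $[G]$ with compact support and integral $1$. For $x\in R$ and fixed $z_f\in xG(\A_f)$,
$$\Phi_x(z_\infty,z_f)\longrightarrow\tau(H_x)\qquad\text{as }|z_\infty|\to\infty\text{ in }xG_\infty .$$
\end{lem}

\begin{proof}
Replacing $\phi$ by a right translate under $G(\A_f)$, we may assume that $z_f=x$. Write $z_\infty=xg$ with $g\in\exp(\mathfrak a)K$, so that $g\to\infty$ in $G_\infty$.

Given $\epsilon>0$, choose a neighborhood $U\times U_f$ of $1$ in $G(\A)$ such that right translation by its elements changes $\phi$ by at most $\epsilon$. Take $U'$ from Lemma \ref{wave}. Since $g$ commutes with $G(\A_f)$, we have $xwg\in xg(U\times U_f)$ for all $w\in U'\times U_f$. So if $\beta$ is a probability density on $G(\A)$ supported in $U'\times U_f$, then $\Phi_x(xg)$ differs by at most $\epsilon\,\tau(H_x)$ from
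$$\int_{G(\A)}\Phi_x(xwg)\beta(w)\,d\lambda(w)=\int_{[H_x]}\int_{G(\A)}\phi(hwg)\beta(w)\,d\lambda(w)\,d\nu_x(h).$$
The image of $\nu_x\times\beta\lambda$ under $(h,w)\mapsto hw$ is a measure on $[G]$ of total mass $\tau(H_x)$. It is absolutely continuous, because this is true for each fixed $h$. If $\psi\in L^1([G])$ is its density, the last integral is the left side of (\ref{mix}), and so tends to $\tau(H_x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $R_0$ is empty, then ${\bf X}(o_F)$ is empty and $M(T)=0$ by (\ref{mainterm}). Assume that $R_0$ is not empty, so that $M(T)\to\infty$.

Let $\phi$ be as in Lemma \ref{period} and $x\in R_0$. The function $\Phi_x$ is bounded and $V_x(T)\to\infty$. So for each $z_f$, the mean of $\Phi_x(\cdot,z_f)$ over $xG_\infty\cap X(F_\infty,T)$ tends to $\tau(H_x)$. Integrate over $z_f\in W\cap xG(\A_f)$, using dominated convergence, and sum over $x$. By (\ref{unfold}) and (\ref{mainterm}),
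\begin{equation}\label{smooth}
\int_{[G]}N_T\,\phi\,d\lambda\sim M(T).
\end{equation}

Fix $c>1$. The stabilizer of $W$ in $G(\A_f)$ is open, and $G_\infty$ acts linearly. Hence there is a symmetric neighborhood $\mathcal U$ of $1$ in $G(\A)$ with $Q_T\,\mathcal U\subset Q_{cT}$ for all $T$. Then
$$N_{T/c}(g)\le N({\bf X},T)\le N_{cT}(g)\qquad\text{for }g\in\mathcal U .$$
Choosing $\phi$ supported in the image of $\mathcal U$ and applying (\ref{smooth}), we get
$$(1+o(1))\,M(T/c)\le N({\bf X},T)\le(1+o(1))\,M(cT).$$
By (\ref{mainterm}), $M$ is a finite positive combination of the functions $V_x$, so it satisfies the conclusion of Lemma \ref{volume}. Letting $c\to1$ finishes the proof.
\end{proof}

Wei and Xu also treat non-symmetric $H$, assuming the count for each arithmetic orbit (Theorem 4.3 in \cite{WX}). This needs only Section \ref{sec.orbit}, and the immersion of $X$ may be arbitrary. Let $K_f$ be a compact open subgroup of $G(\A_f)$ which preserves $W$. Put $\Gamma=G(F)\cap(G_\infty\times K_f)$ and $\Gamma_y=\Gamma\cap H_y(F)$.

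\begin{thm}\label{general}
Let $G$ and $H$ be as in Section \ref{sec.orbit}, and suppose that no almost $F$-simple factor of $G$ has a compact group of $F_\infty$-points. If
\begin{equation}\label{assume}
\sharp\{y'\in y\Gamma:|y'|\le T\}\sim\frac{\nu_{y,\infty}(\Gamma_y\backslash H_y(F_\infty))}{\lambda_\infty(\Gamma\backslash G_\infty)}\,V_y(T)
\end{equation}
for every $y\in{\bf X}(o_F)$, then $N({\bf X},T)\sim M(T)$.
\end{thm}

\begin{proof}
By strong approximation, $[G]=\Gamma\backslash(G_\infty\times K_f)$. On $G_\infty\times K_f$ we have $N_T(g)=\sharp\{y\in{\bf X}(o_F):|yg_\infty|\le T\}$. Thus the mean value $M(T)$ of $N_T$ on $[G]$ is the mean value of this function on $\Gamma\backslash G_\infty$. Unfolding over the $\Gamma$-orbits shows that the latter is exactly the sum of the right sides of (\ref{assume}) over $y\in{\bf X}(o_F)/\Gamma$. This sum is finite, by Theorem 6.9 in \cite{BHC}.
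\end{proof}

\section{Examples}\label{sec.exa}

The following examples over $\Q$ show that the two assumptions discussed after Theorem \ref{main} are needed.

\begin{exa}
Let $G=SL_2$ act on the binary quadratic forms with $b^2-4ac=1$. The stabilizer of the form $xy$ is a split torus, which is symmetric, and the product defining $M(T)$ diverges.
\end{exa}

\begin{proof}
Here $B\cong\Pic(\mathbb G_m)=0$. For odd $p$ the quadric is smooth with $p^2+p$ points modulo $p$, so its local density is $1+p^{-1}$.
\end{proof}

\begin{exa}
Let ${\bf X}$ be defined by $x_1x_2+x_3x_4+x_5^2=1$, so that $X=Spin_4\backslash Spin_5$ is symmetric. Embed $X$ by the ten functions $x_i$ and $x_1x_i^2$, $1\le i\le5$. Then $N({\bf X},T)\ge T^2$, whereas $M(T)=O(T\log^2T)$.
\end{exa}

\begin{proof}
The points $(0,x_2,0,x_4,1)$ give the lower bound. Put $\|x\|=\max|x_i|$. The real measure is a multiple of $dx_1dx_3dx_4dx_5/|x_1|$. If $\|x\|\le r$, then $|x_3x_4+x_5^2-1|\le r|x_1|$. For fixed $x_1$ and $x_5$, this confines $(x_3,x_4)\in[-r,r]^2$ to a set of area $O(r|x_1|\log(2+r/|x_1|))$. So the part of $X(\R)$ with $\|x\|\le r$ and $|x_1|\le\delta$ has volume $O(r^2\delta\log(2+r/\delta))$. On $X(\R,T)$, the condition $r/2<\|x\|\le r$ forces $|x_1|\le4T/r^2$. Summing over the powers of two $r$ with $1\le r\le2T$ shows that $X(\R,T)$ has volume $O(T\log^2T)$.
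\end{proof}

\end{document}
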